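\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem*{oproblem}{Open Problem}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\begin{center}
{\boldmath\Large\bf A ratio limit theorem for meanders and two-sided bounds on their number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $M_n$ be the number of closed meanders with $2n$ crossings and let $R$ be its exponential growth rate. We prove that $M_{n+1}/M_n$ converges to $R$, at a polynomial rate. We also show that $M_n/R^n$ lies between $\exp(-C\sqrt{n}\log n)$ and $Cn^{-3/2}$. As a consequence, $R$ is a computable real number, and the number of meandric systems with $k$ loops is of order $n^{k-1}M_n$ for every fixed $k$. The ratio limit theorem and the lower bound extend to the meander polynomials at every positive loop parameter. Our approach combines Kesten's method for self-avoiding walks \cite{Ke63} with a surgery along planar cycle separators and a substitution decomposition.
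\end{abstract}

\section{Introduction}

A \emph{meander} of order $n$ is a simple closed curve that crosses a fixed line transversally in $2n$ points, considered up to deformation. The problem of estimating the number $M_n$ of meanders, whose first values are $1,2,8,42,262$, is a relative of the classical stamp folding problem \cite{LZ93} \cite{Le14}. It is connected to the Temperley-Lieb algebra \cite{DGG97}, to moduli spaces of quadratic differentials \cite{DGZZ20} and to Liouville quantum gravity \cite{BGS22}. Di Francesco, Golinelli and Guitter \cite{DGG00} conjectured that
\begin{align} \label{eq.conj}
M_n \sim c\, R^n n^{-\alpha}, \qquad \alpha = \frac{29+\sqrt{145}}{12} \approx 3.42.
\end{align}
The existence of $R = \lim M_n^{1/n}$ follows by concatenating meanders. Albert and Paterson \cite{AP05} proved that $11.380 \leq R \leq 12.901$, and Jensen's enumeration \cite{Je00} suggests $R \approx 12.263$. Precise asymptotic results are available for several neighbouring questions:
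\begin{itemize}
\item meanders with a fixed number of minimal arches \cite{DGZZ20};
\item systems of curves whose number of loops is close to maximal \cite{GNP20};
\item the number of loops in a uniformly random system of curves \cite{FT23}.
\end{itemize}
None of these results applies to $M_n$ itself. To our knowledge, even the convergence of $M_{n+1}/M_n$, a basic consequence of \eqref{eq.conj}, has not been established, and no lower bound of a more precise form than $R^ne^{-o(n)}$ has been proven.

Our first result settles the question of convergence. We state it for systems of disjoint curves as well. Let $M_n^{(k)}$ be the number of such systems of order $n$ with $k$ loops, and for $\delta \geq 0$ put
\[ Z_n(\delta) = \sum_{k=1}^n M_n^{(k)} \delta^{k-1}, \qquad R_\delta = \lim_{n\to\infty} Z_n(\delta)^{1/n}. \]
Then $Z_n(0) = M_n$ and $R_0 = R$, while $\delta Z_n(\delta)$ is the \emph{meander polynomial} of \cite{DGG97}.

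\begin{letterthm} \label{thm.A}
For every $\delta \geq 0$ there is a constant $C$ such that for all $n \geq 2$,
\[ -C \left( \frac{\log^2 n}{n} \right)^{1/3} \ \leq \ \frac{Z_{n+1}(\delta)}{Z_n(\delta)} - R_\delta \ \leq \ C \left( \frac{\log^2 n}{n} \right)^{1/4}. \]
In particular, $M_{n+1}/M_n \to R$.
\end{letterthm}

In Section \ref{sec.runs}, we write $Z_n(\delta)$ as a positive combination of binomial coefficients and deduce that it is almost log-convex. The passage from almost log-convexity to a ratio limit theorem with rates is due to Kesten \cite{Ke63}, see also \cite[Chapter 7]{MS93}. General results in which a substitution forces smooth growth can be found in \cite{BCR08} \cite{Ja12}. The rates in Theorem \ref{thm.A} depend on the lower bound in our second result, which plays the role that the Hammersley-Welsh bound \cite{HW62} plays for self-avoiding walks.

\begin{letterthm} \label{thm.B}
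There is a constant $C$ such that for all $n \geq 2$,
\[ R^n \exp(-C\sqrt{n}\log n) \ \leq \ M_n \ \leq \ C R^n n^{-3/2}. \]
The constant in the lower bound is effective, so that $R$ is a computable real number. The lower bound also holds for $Z_n(\delta)$ and $R_\delta$, with a constant depending on $\delta$.
\end{letterthm}

For the lower bound, see Section \ref{sec.lower}, we cut a meander along a short closed curve provided by Miller's separator theorem \cite{Mi86}. Separators are a known tool for proving exponential upper bounds in enumeration, see e.g. \cite{DN10}. To retain the exact growth rate, we show that both pieces can be completed to meanders with only $O(\sqrt n)$ new crossings. The upper bound is proven in Section \ref{sec.upper}. It uses a coarse form of the substitution decomposition of permutations \cite{AA05}, related to Belousov's prime factorization of meanders \cite{Be21}, and the usual random walk representation of simply generated trees \cite{Ja12}. We do not prove \eqref{eq.conj}, nor a polynomial lower bound on $M_n/R^n$.

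In Section \ref{sec.loops}, we use Theorem \ref{thm.A} to show that each additional loop contributes a factor of order $n$.

\begin{letterthm} \label{thm.C}
For every fixed $k \geq 1$,
\[ \frac{(2/R)^{k-1}}{(k-1)!} \leq \liminf_{n\to\infty} \frac{M_n^{(k)}}{n^{k-1}M_n} \leq \limsup_{n\to\infty} \frac{M_n^{(k)}}{n^{k-1}M_n} \leq \frac{(2R)^{k-1}}{(k-1)!}. \]
Moreover, $R \leq R_\delta \leq R(1+\delta R)^4$, so that $R_\delta \to R$ as $\delta \to 0$.
\end{letterthm}

Finally, Appendix \ref{app.stamps} contains a two-step ratio limit theorem for stamp foldings.

\section{Preliminaries on meandric systems and planar separators}

\subsection{Meandric systems and their growth rate}

\begin{definition}
A \emph{meandric system} of order $n \geq 1$ is a pair of noncrossing perfect matchings of $\{1,\dots,2n\}$. We place these $2n$ points, the \emph{crossings}, on a horizontal line, the \emph{river}, and draw the two matchings as \emph{arches} above and below it. The arches form disjoint \emph{loops}, whose union is the \emph{road}. The number of loops of a system $\fm$ is denoted by $\kappa(\fm)$, and $\fm$ is a \emph{meander} if $\kappa(\fm) = 1$.
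\end{definition}

We also view the river as a circle on the sphere, with a marked point $\infty$. Any finite family of disjoint simple closed curves that avoid $\infty$, are transverse to the river, and each meet it, determines a meandric system with the same crossings and loops.

Until the end of Section \ref{sec.lower}, we fix $\delta \geq 0$ and allow all constants to depend on it. We give $\fm$ the \emph{weight} $\delta^{\kappa(\fm)-1}$, where $0^0=1$, so that $Z_n = Z_n(\delta)$ is the total weight in order $n$. The following lemma is standard.

\begin{lemma} \label{lem.super}
We have $Z_aZ_b \leq Z_{a+b-1}$. The limit $R_\delta$ exists and lies in $[1,16\max(1,\delta)]$, and $1 \leq Z_n \leq R_\delta^{n-1}$.
\end{lemma}

\begin{proof}
Place systems of orders $a$ and $b$ side by side. Delete the last crossing of the first and the first crossing of the second, fuse the two upper arches that ended there, and fuse the two lower ones. This merges two loops, so the weights multiply. For given $a$ the construction is injective, since the fused arches are the only ones that pass over the gap after crossing $2a-1$. There are at most $16^n$ systems of order $n$, each with at most $n$ loops, and at least one of them is a meander. The remaining claims follow from Fekete's lemma applied to $\log Z_{n+1}$.
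\end{proof}

We will work with the \emph{deficit} $f(n) = \log(R_\delta^{n-1}/Z_n)$. By Lemma \ref{lem.super},
\begin{align} \label{eq.deficit}
0 \leq f(n) \leq n \log R_\delta, \qquad f(n) = o(n), \qquad f(a+b-1) \leq f(a)+f(b).
\end{align}

\subsection{Cycle separators}

\begin{theorem}[Miller \cite{Mi86}] \label{thm.Miller}
Let $G$ be a simple triangulation of the sphere with $N$ vertices, carrying nonnegative weights of total mass one. Then $G$ has a simple cycle with at most $\sqrt{8N}$ vertices such that each of the two open regions bounded by it has mass at most $2/3$.
\end{theorem}

\begin{corollary} \label{cor.curve}
For every meandric system of order $n$, there is a simple closed curve $\Gamma$ on the sphere with the following properties.
\begin{itemize}
\item It avoids $\infty$ and the crossings, and it meets the river and the road transversally, in at most $28\sqrt n$ points in total.
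\item Each side of $\Gamma$ contains at most $4n/3+7\sqrt n$ crossings.
\end{itemize}
\end{corollary}

\begin{proof}
The river and the road form a $4$-regular multigraph with $2n$ vertices and $4n$ edges, each with distinct endpoints. Subdividing every edge once gives a simple graph $H$ with $6n$ vertices, which we extend to a triangulation by adding edges. Distribute the mass equally among the crossings. Theorem \ref{thm.Miller} gives a cycle with at most $\sqrt{48n} < 7\sqrt n$ vertices. Let $\Gamma$ be one boundary component of a thin neighbourhood of this cycle, chosen to avoid $\infty$. It meets $H$ only on half-edges that leave a vertex of the cycle, at most once on each, and the degrees of $H$ are at most $4$. The crossings on either side of $\Gamma$ are those in one of the two open regions, possibly together with those on the cycle.
\end{proof}

\section{Runs and almost log-convexity} \label{sec.runs}

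The goal of this section is the following estimate for the increments
\[ D(n) = f(n+1)-f(n) = \log \frac{R_\delta Z_n}{Z_{n+1}}. \]

\begin{theorem} \label{thm.increments}
There is a constant $C$ such that for all large $n$ and all integers $1 \leq t \leq n/2$,
\begin{align} \label{eq.increments}
\frac{f(n+t)-f(n)}{t} - \frac{Ct}{n} \ \leq \ D(n) \ \leq \ \frac{f(n+1)-f(n+1-t)}{t} + \frac{Ct}{n}.
\end{align}
In particular, $D(n) \to 0$.
\end{theorem}

The proof consists of a combinatorial lemma and an analytic one. Orient each loop of a meandric system so that it passes upwards at its leftmost crossing, and let $s(c)$ be the crossing visited after $c$. A \emph{run} is a maximal interval $\{c,\dots,d\}$ of crossings such that $s(i) = i+1$ for $c \leq i < d$. Runs may have length one, so they partition the set of crossings. We call a system a \emph{core} if all of its runs have length one or two. A core of order $m$ thus has $k \geq m$ runs.

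\begin{lemma} \label{lem.cores}
Let $w_{m,k}$ be the total weight of the cores of order $m$ with $k$ runs. Then
\begin{align} \label{eq.binomial}
Z_n = \sum_{m=1}^n \sum_{k \geq m} w_{m,k} \binom{n-m+k-1}{k-1}.
\end{align}
\end{lemma}

\begin{proof}
To \emph{stretch} a crossing $c$, replace it by three consecutive crossings $c,c+1,c+2$. Attach the incoming arch to $c$ and the outgoing arch to $c+2$. Then add the arch $\{c,c+1\}$ on the side of the outgoing arch, and the arch $\{c+1,c+2\}$ on the other side. Each matching has gained one arch between neighbouring points, so the result is a meandric system. The number of loops and their orientations are preserved. The run containing $c$ grows by two, and all other runs keep their lengths.

Conversely, if $s(c) = c+1$ and $s(c+1) = c+2$, then the system arises from a unique smaller system by stretching $c$. We may therefore lengthen any run by stretching its last crossing, and this operation can be undone exactly when the run has length at least three. Operations on different runs commute. Hence every system arises in exactly one way from a core by prescribing how often each run is lengthened. For a core of order $m$ with $k$ runs, there are $\binom{n-m+k-1}{k-1}$ ways to reach order $n$.
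\end{proof}

The next lemma uses nothing about meanders beyond \eqref{eq.binomial}.

\begin{lemma} \label{lem.convex}
Let $(Z_n)$ be any sequence of positive numbers of the form \eqref{eq.binomial} with $w_{m,k} \geq 0$, such that $Z_n^{1/n}$ converges to a finite limit $Q$. Then there is a constant $C$ such that for all large $n$,
\[ Z_{n-1}Z_{n+1} \geq e^{-C/n} Z_n^2. \]
\end{lemma}

\begin{proof}
The sequence is nondecreasing, so $Q \geq 1$. Choose a random pair $(m,k)$ with probability proportional to its summand in \eqref{eq.binomial}, and put $j = n-m$. Note that $j+k \geq n$. Comparing binomial coefficients, we find for $n \geq 2$ and $t \geq 1$ that
\begin{align} \label{eq.expectations}
\frac{Z_{n-1}}{Z_n} = \bE\, \frac{j}{j+k-1}, \qquad \frac{Z_{n+t}}{Z_n} \geq \bE \prod_{i=1}^t \frac{j+k-1+i}{j+i}.
\end{align}
Take $t = \lfloor n/(8Q) \rfloor$. If $j<t$, every factor of the product is at least $n/(2t)$. Since $Z_{n+t}/Z_n = Q^t e^{o(n)}$, it follows that
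\[ \bP(j<t) \leq \left( \frac{2tQ}{n} \right)^t e^{o(n)} \leq 4^{-t} e^{o(n)}. \]
Therefore $\bE \frac{1}{j+1} \leq \frac1t + \bP(j<t) = O(1/n)$. Now use \eqref{eq.expectations} with $t=1$. The Cauchy-Schwarz inequality gives
\[ \frac{Z_{n-1}Z_{n+1}}{Z_n^2} \geq \left( \bE \sqrt{\frac{j(j+k)}{(j+k-1)(j+1)}} \right)^2 \geq \left( \bE\, \frac{j}{j+1} \right)^2 = 1-O(1/n). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.increments}]
By Lemmas \ref{lem.cores} and \ref{lem.convex}, we have $D(n)-D(n-1) \leq C/n$ for large $n$. For $0 \leq i < t \leq n/2$, this implies
\[ D(n+i) - \frac{Ci}{n} \leq D(n) \leq D(n-i) + \frac{2Ci}{n}. \]
Averaging over $i$ yields \eqref{eq.increments}. Taking $t = \lfloor \varepsilon n \rfloor$ and using $f(n) = o(n)$, we get $\limsup |D(n)| \leq C\varepsilon$ for every $\varepsilon \in (0,1/2)$.
\end{proof}

As a by-product, the growth rate can be read off from a single large random system.

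\begin{corollary}
Choose a meandric system of order $n$ with probability proportional to its weight. Let $l_1,\dots,l_k$ be the lengths of its runs and let $j = \sum_i \lfloor (l_i-1)/2 \rfloor$. Then $Y = (j+k)/(j+1)$ converges to $R_\delta$ in probability.
\end{corollary}

\begin{proof}
The pair $(j,k)$ has the law used in Lemma \ref{lem.convex}. By \eqref{eq.expectations}, $\bE Y \leq Z_{n+1}/Z_n$ and $\bE Y^{-1} \leq Z_{n-1}/Z_n + 1/n$. Hence the nonnegative variable $Y/R_\delta + R_\delta/Y - 2$ has expectation tending to zero.
\end{proof}

\section{Surgery along a separator and the lower bound} \label{sec.lower}

Throughout this section, we write $g(n) = \sqrt n \log n$.

\begin{theorem} \label{thm.lower}
There is a constant $C$ such that $f(n) \leq Cg(n)$ for all $n \geq 2$. For $\delta = 0$, this constant is effectively computable.
\end{theorem}

\subsection{Cutting a meandric system in two}

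We first show that the arcs of the road on one side of a closed curve can be joined to a single loop by arcs that stay close to the curve and are barely nested. A noncrossing matching of linearly ordered points has \emph{depth at most two} if it does not contain three mutually nested pairs.

\begin{lemma} \label{lem.closing}
For every perfect matching $\mu$ of points $q_1<\dots<q_{2p}$, there is a noncrossing perfect matching $\nu$ of depth at most two such that $\mu \cup \nu$ is a single cycle.
\end{lemma}

\begin{proof}
Start with the matching $\nu$ whose pairs are $\{q_{2i-1},q_{2i}\}$. For $i=1,\dots,p-1$ in turn, do nothing if $q_{2i}$ and $q_{2i+1}$ lie on the same cycle of $\mu\cup\nu$. Otherwise, let $q_r$ be the current partner of $q_{2i}$ in $\nu$ and make the replacement
\[ \{q_r,q_{2i}\},\ \{q_{2i+1},q_{2i+2}\} \quad \longmapsto \quad \{q_r,q_{2i+2}\},\ \{q_{2i},q_{2i+1}\}. \]
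This merges two different cycles. By induction, the points $q_1,\dots,q_{2i+2}$ lie on one cycle after step $i$. At every stage, $\nu$ splits the points into consecutive intervals, in each of which the two ends are paired and the inner points are paired with neighbours. Thus $\nu$ is noncrossing and has depth at most two.
\end{proof}

\begin{proposition} \label{prop.cut}
There are constants $C_1$ and $n_1$ such that for every $n \geq n_1$ there exist integers $a,b \leq 3n/4$ with $a+b \geq n$ and
\[ f(n) \geq f(a)+f(b)-C_1g(n). \]
\end{proposition}

\begin{proof}
Let $n$ be large and put $\ell = 28\sqrt n$. For each system $\fm$ of order $n$ with positive weight, fix a curve $\Gamma$ as in Corollary \ref{cor.curve} and call one of its sides the inside.

\emph{Construction of two smaller systems.} Keep the whole river, but erase the road outside $\Gamma$. What remains of the road consists of closed loops and of arcs with endpoints $q_1,\dots,q_{2p}$, listed in order along $\Gamma$. If $p>0$, these arcs define a matching $\mu$, and we take $\nu$ from Lemma \ref{lem.closing}. Choose a collar on the outside of $\Gamma$, so thin that it avoids $\infty$ and meets the river in at most $\ell$ radial segments. Draw each pair $\{q_r,q_{r'}\}$ of $\nu$, $r<r'$, as an arc in the collar parallel to the part of $\Gamma$ from $q_r$ to $q_{r'}$. These arcs can be drawn disjointly because $\nu$ is noncrossing. By the bound on the depth, they cross each radial segment at most twice in total.

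All the cut arcs now lie on one loop, which we discard if it misses the river. The result is a meandric system $\fa$, whose crossings are those of $\fm$ inside $\Gamma$ and at most $2\ell$ new ones. Exchanging the two sides of $\Gamma$ gives a second system $\fb$. By Corollary \ref{cor.curve}, their orders $a,b$ satisfy
\begin{align} \label{eq.orders}
a,b \leq \tfrac{2}{3}n+\tfrac72\sqrt n+\ell \leq \tfrac34 n, \qquad n \leq a+b \leq n+2\ell.
\end{align}

\emph{Comparison of weights.} If $\delta=0$, then $\fm$ has a single loop. This loop has crossings on both sides of $\Gamma$, so it is cut, and both $\fa$ and $\fb$ are meanders. If $\delta>0$, each loop of $\fm$ that misses $\Gamma$ appears in exactly one of $\fa$ and $\fb$. At most $\ell$ loops are cut and at most two are created. In both cases, the weight of $\fm$ is at most $e^{O(\sqrt n)}$ times the product of the weights of $\fa$ and $\fb$.

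\emph{Reconstruction.} Together with $\fa$ and $\fb$, we record
\begin{itemize}
\item[(1)] the set $I \subset \{1,\dots,2n\}$ of crossings of $\fm$ inside $\Gamma$;
\item[(2)] the positions of the new crossings in $\fa$ and in $\fb$;
\item[(3)] the side and the endpoints of every arch of $\fm$ that meets $\Gamma$.
\end{itemize}
Membership in $I$ changes at most $\ell$ times along the river. The whole record is therefore described by $O(\sqrt n)$ integers of size at most $2n$, and there are $e^{O(g(n))}$ possible records. By (1) and (2), the old crossings of $\fa$ are identified in order with $I$, and those of $\fb$ with its complement. An arch of $\fm$ that is not listed in (3) lies on one side of $\Gamma$, and it appears unchanged in $\fa$ or in $\fb$. Hence the upper and the lower partner of every crossing of $\fm$ can be recovered.

Summing over $\fm$, we obtain $Z_n \leq e^{O(g(n))} \sum Z_aZ_b$, where the sum runs over the at most $n^2$ pairs satisfying \eqref{eq.orders}. For one of these pairs, $Z_n \leq e^{O(g(n))}Z_aZ_b$, and thus
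\[ f(n) \geq f(a)+f(b)-(a+b-n-1)\log R_\delta - O(g(n)). \]
Since $a+b-n \leq 2\ell$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
The integers in Proposition \ref{prop.cut} satisfy $a,b \geq n/4$ and $\sqrt a+\sqrt b \geq \frac{1+\sqrt3}{2}\sqrt n$. As $\frac{1+\sqrt 3}{2} > \frac43$, we may enlarge $n_1$ so that $n_1 \geq 20$ and
\[ g(a)+g(b) \geq \tfrac43 g(n) \qquad \text{for } n \geq n_1. \]
Put $K=3C_1$. We claim that for every $m \geq n_1$ there is an integer $a \in [m/4,m]$ with $f(a) \leq Kg(a)$. If not, there is an $\varepsilon>0$ such that
\begin{align} \label{eq.linear}
f(n) \geq \varepsilon n + Kg(n)
\end{align}
for all $n \in [m/4,m]$. If $n>m$ and \eqref{eq.linear} holds on $[m/4,n-1]$, then Proposition \ref{prop.cut} gives
\[ f(n) \geq \varepsilon(a+b) + \tfrac43 Kg(n) - C_1g(n) \geq \varepsilon n + Kg(n). \]
So \eqref{eq.linear} holds for all $n \geq m/4$. This contradicts $f(n)=o(n)$ and proves the claim.

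Let $n \geq n_1$ and apply the claim with $m=n$. By \eqref{eq.deficit},
\[ f(n) \leq Kg(n) + f(n'), \qquad \text{where } 1 \leq n' = n-a+1 \leq \tfrac45 n. \]
Iterating until the argument drops below $n_1$, we find
\[ f(n) \leq Kg(n) \sum_{i \geq 0} (4/5)^{i/2} + n_1\log R_\delta \leq 10Kg(n) + n_1 \log R_\delta. \]
The final bound also holds for $n<n_1$ by \eqref{eq.deficit}. For $\delta=0$, all constants are effective, because $R$ enters them only through an upper bound and $R \leq 16$.
\end{proof}

\begin{corollary} \label{cor.computable}
There is an effective constant $C$ such that for all $n\geq 2$,
\[ M_n^{1/(n-1)} \leq R \leq M_n^{1/(n-1)} \exp\left( \frac{C\log n}{\sqrt n} \right). \]
In particular, $R$ is computable.
\end{corollary}

\begin{proof}
This restates $0 \leq f(n) \leq Cg(n)$ for $\delta=0$, with $C$ doubled. The number $M_n$ can be found by enumeration.
\end{proof}

\subsection{The rate in the ratio limit theorem}

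\begin{proof}[Proof of Theorem \ref{thm.A}]
It suffices to consider large $n$. By \eqref{eq.deficit}, we have $f(n+t)-f(n) \geq -f(n)$ and $f(n+1)-f(n+1-t) \leq f(t+1)$. Theorems \ref{thm.increments} and \ref{thm.lower} therefore give
\[ -C\left( \frac{g(n)}{t} + \frac tn \right) \leq D(n) \leq C \left( \frac{g(t+1)}{t} + \frac tn \right), \qquad 1 \leq t \leq n/2. \]
Choose $t = \lfloor n^{3/4}(\log n)^{1/2} \rfloor$ on the left and $t = \lfloor (n \log n)^{2/3} \rfloor$ on the right. Then
\[ -C' \left( \frac{\log^2 n}{n} \right)^{1/4} \leq D(n) \leq C' \left( \frac{\log^2 n}{n} \right)^{1/3}. \]
Since $Z_{n+1}/Z_n = R_\delta e^{-D(n)}$, the theorem follows.
\end{proof}

\section{Meandric permutations and the upper bound} \label{sec.upper}

In this section we take $\delta=0$ and prove the following estimate. Together with Theorem \ref{thm.lower} and Corollary \ref{cor.computable}, it yields Theorem \ref{thm.B}.

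\begin{theorem} \label{thm.upper}
We have $M_n = O(R^n n^{-3/2})$.
\end{theorem}

\subsection{A substitution decomposition}

Let $\pi$ be a permutation of $\{1,\dots,s\}$ with $s$ odd. Join consecutive terms of the sequence $0,\pi(1),\dots,\pi(s),0$ by arches, alternately below and above the river and starting below. We call $\pi$ \emph{meandric} if no two of these arches cross. Following a meander from its leftmost crossing along the lower arch shows that there are $M_n$ meandric permutations of length $2n-1$.

We recall some terminology from \cite{AA05}. A \emph{block} of a permutation is a nonempty interval of indices whose values also form an interval. The \emph{inflation} $\sigma[\pi_1,\dots,\pi_r]$ is obtained by replacing the $i$-th entry of $\sigma$ by a block with pattern $\pi_i$. We call these $r$ blocks its \emph{parts}. A block is \emph{decomposable} if it is a disjoint union of two blocks. We call a block \emph{solid} if it has odd length at least three and is not decomposable. A permutation is solid if its full index set is a solid block.

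\begin{lemma} \label{lem.blocks}
Let $\pi = \sigma[\pi_1,\dots,\pi_r]$, where $\sigma$ and all $\pi_i$ have odd length.
\begin{itemize}
\item[(1)] $\pi$ is meandric if and only if $\sigma$ and all $\pi_i$ are meandric.
\item[(2)] If a solid block intersects another block, one of the two contains the other.
\item[(3)] A union of at least two consecutive parts is a solid block of $\pi$ if and only if the corresponding indices form a solid block of $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The $i$-th part occupies an interval of the river, and exactly two arches connect this interval to other points. As all parts have odd length, these two arches lie on opposite sides, and on the same sides as the corresponding arches of $\sigma$. An arch within the interval can only cross another such arch or one of the two connecting arches. The latter happens exactly when it covers the endpoint of the connecting arch on its side. So the absence of such crossings means that $\pi_i$ is meandric, after a reflection in the river if necessary. Finally, two connecting arches cross if and only if the corresponding arches of $\sigma$ do.

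(2) If blocks $I,J$ intersect and neither contains the other, then $I\cap J$ and $I \setminus J$ are blocks. Thus $I$ is decomposable.

(3) Such a union is a block exactly when the corresponding set is a block of $\sigma$, and their lengths have the same parity. A decomposition in $\sigma$ inflates to a decomposition in $\pi$. Conversely, suppose that the union splits into two blocks. If the split falls between two parts, it descends to $\sigma$. If it falls inside a part, then the values of the earlier parts of the union all lie on one side of the values of that part, and those of the later parts all lie on the other side. Since there are at least two parts, the split can be moved to an end of that part.
\end{proof}

We count meandric permutations by length. Let $A$ be the generating series of all of them, and let $B$ be the series of those that are solid or have length one. Let $N$ count those without any solid block, and let $\Phi$ count the solid ones without a proper solid block.

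\begin{proposition} \label{prop.equation}
We have
\[ A(x) = N(B(x)), \qquad B(x) = x+\Phi(B(x)). \]
Moreover, there is an $s_0 \geq 3$ such that $\Phi(u)-u^{s_0-1}N(u)$ has nonnegative coefficients.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.blocks}(2), the maximal solid blocks of a meandric permutation are disjoint. Contracting them writes it as $\sigma[\pi_1,\dots,\pi_r]$, with each $\pi_i$ solid or of length one. By (1), all these permutations are meandric, and by (3), $\sigma$ has no solid block. Conversely, consider any inflation of this form. By (2), each of its solid blocks lies within a part or is a union of at least two parts, and (3) excludes the second case. Its maximal solid blocks are thus exactly its nontrivial parts. This proves $A = N(B)$. The same argument, applied to the maximal proper solid blocks of a solid permutation, proves $B-x = \Phi(B)$.

The permutation $3\,4\,9\,8\,5\,2\,1\,6\,7$ is meandric: its lower arches are $03$, $12$, $49$, $58$, $67$ and its upper arches are $07$, $16$, $25$, $34$, $89$. It is solid, because no proper initial segment consists of the smallest or of the largest values. The pattern $\sigma_0$ of one of its shortest solid blocks is therefore counted by $\Phi$. Let $s_0$ be the length of $\sigma_0$. By Lemma \ref{lem.blocks}, inflating the first entry of $\sigma_0$ by a permutation counted by $N$ gives a permutation counted by $\Phi$. This map is injective, which proves the last claim.
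\end{proof}

\subsection{Extraction of coefficients}

We will use the following case of the Kolmogorov-Rogozin inequality \cite{Ro61}. If $X_1,X_2,\dots$ are independent copies of a nonconstant integer-valued random variable, then
\begin{align} \label{eq.KR}
\sup_{i}\, \bP(X_1+\dots+X_s=i) = O(s^{-1/2}).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm.upper}]
The series $A$ has radius of convergence $\rho = R^{-1/2}$, and it dominates $B$ coefficientwise. For $0<x<\rho$, Proposition \ref{prop.equation} gives $B(x) \geq \Phi(B(x)) \geq B(x)^{s_0}$, whence $B(x) \leq 1$. It also gives $B'(x) = 1+\Phi'(B(x))B'(x)$, whence $\Phi'(B(x))<1$. Let $\tau = \lim_{x \uparrow \rho} B(x) \in (0,1]$. By monotone convergence,
\[ \tau = \rho+\Phi(\tau), \qquad \tau^{s_0-1}N'(\tau) \leq \Phi'(\tau) \leq 1. \]
The series $\phi(u) = (1-\Phi(u)/u)^{-1}$ is nonconstant, has nonnegative coefficients, and satisfies $\phi(0)=1$ and $\phi(\tau) = \tau/\rho$. Hence $\phi(\tau u)/\phi(\tau)$ is the probability generating function of a nonconstant random variable $X_1$. Since $B = x\phi(B)$, Lagrange inversion shows that
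\[ [x^s]A(x) = \frac1s [u^{s-1}]\, N'(u)\phi(u)^s \leq \frac{\phi(\tau)^s}{s\,\tau^{s-1}}\, N'(\tau)\, \sup_i\, \bP(X_1+\dots+X_s=i). \]
By \eqref{eq.KR}, the right-hand side is $O(\rho^{-s}s^{-3/2})$. It remains to take $s=2n-1$.
\end{proof}

\section{Meandric systems with a fixed number of loops} \label{sec.loops}

Adding or merging a loop changes the order of a system by one, and the ratio limit theorem controls the effect of this change.

\begin{lemma} \label{lem.loops}
For $1 \leq k < n$,
\[ \binom{2n-2k+3}{k-1} M_{n-k+1} \leq M_n^{(k)} \leq \binom{2n+2k}{k-1} M_{n+k-1}. \]
The upper bound also holds for $k=n$.
\end{lemma}

\begin{proof}
A meander of order $n-k+1 \geq 2$ divides the line into $2n-2k+3$ intervals. Choose $k-1$ of them and insert a loop with two crossings into each. The meander is then the only loop with more than two crossings, so this construction is injective. This proves the lower bound.

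For the upper bound, take a system with at least two loops, and let $i$ be minimal such that $i$ and $i+1$ lie on different loops. Replace these two crossings by four crossings $i,\dots,i+3$. Attach the two old upper arches to $i,i+1$ and the two old lower arches to $i+2,i+3$, preserving their order. Then add the lower arch $\{i,i+1\}$ and the upper arch $\{i+2,i+3\}$. Both matchings remain noncrossing, the two loops merge, and the operation can be undone when $i$ is known. Afterwards, $1,\dots,i+3$ lie on one loop. Repeating the operation $k-1$ times therefore produces a meander of order $n+k-1$ and an increasing sequence of $k-1$ indices not exceeding $2n+2k$. Together, these determine the original system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}]
For fixed $k$, both binomial coefficients in Lemma \ref{lem.loops} are asymptotic to $(2n)^{k-1}/(k-1)!$. By Theorem \ref{thm.A}, $M_{n\pm(k-1)}/M_n \to R^{\pm(k-1)}$, and the first claim follows. Lemmas \ref{lem.super} and \ref{lem.loops} also give
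\[ M_n \leq Z_n(\delta) \leq \sum_{k=1}^n \binom{4n}{k-1} R^{n+k-2}\delta^{k-1} \leq R^{n-1}(1+\delta R)^{4n}. \]
Taking $n$-th roots proves the second claim.
\end{proof}

\appendix

\section{Stamp foldings} \label{app.stamps}

A \emph{semi-meander} of length $n$ can be described as a permutation $\pi$ of $\{1,\dots,n\}$ with $\pi(1)=1$ whose arches $\{\pi(i),\pi(i+1)\}$, drawn alternately above and below the river, do not cross. If $S_n$ denotes their number, a strip of $n$ labelled stamps can be folded in $nS_n$ ways, see \cite{Le14}.

\begin{proposition}
The limit $\bar R = \lim S_n^{1/n}$ exists, and $S_{n+2}/S_n \to \bar R^2$.
\end{proposition}

\begin{proof}
Inflating the last entry of a semi-meander by another semi-meander gives a semi-meander, because no arch of the inserted block covers its leftmost point. Thus $S_aS_b \leq S_{a+b-1}$. A semi-meander is determined by two noncrossing partial matchings, so $S_n \leq 9^n$. Hence $\bar R$ exists and is finite.

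Runs, stretching and cores are defined as in Section \ref{sec.runs}, with the road oriented away from $\pi(1)$. Stretching preserves the parity of the length and the condition $\pi(1)=1$. A core of length $2m$ or $2m-1$ has at least $m$ runs. The proof of Lemma \ref{lem.cores} therefore shows that $(S_{2n})_{n \geq 1}$ and $(S_{2n-1})_{n \geq 1}$ are both of the form \eqref{eq.binomial}. Both have growth rate $\bar R^2$. The proof of Theorem \ref{thm.increments} uses only Lemma \ref{lem.convex} and the existence of the growth rate, so it applies to each of the two sequences.
\end{proof}

\begin{oproblem}
Show that $S_{n+1}/S_n$ converges, and decide whether $M_n \geq R^n n^{-C}$ for some constant $C$ and all large $n$.
\end{oproblem}

\end{document}
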